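\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtcolorbox{algobox}[1]{breakable,colback=black!3,colframe=black!60,title={#1}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\mathrm{Lap}}

\title{Dense Language Generation Made Private:\\ Tight Bounds under Approximate and Pure Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{language generation in the limit}, an algorithm reads an adversarial enumeration of an unknown language from a countable collection, and must eventually output only unseen strings of that language. Two strengthenings of this goal are known to be achievable for every countable collection. The algorithm can be broad, with lower density $1-1/e$ against an oblivious adversary (Cai, Li, Shen, Wang, and Zhang, 2026). It can also be differentially private (Mehrotra, Velegkas, Yu, and Zhou, 2026). We determine to what extent it can be both.

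Under $(\eps,\delta)$-differential privacy, the optimal lower density is exactly $1-e^{-\delta}$, independently of $\eps$. In particular, pure privacy forces density zero even when the language is known. We then identify what must be relaxed to recover breadth under pure privacy. The algorithm must be allowed to output previously seen strings at a nonvanishing rate, and to hallucinate on the order of $\log t$ times in $t$ steps. Once seen strings and $\log^{1+\gamma}t$ hallucinations are allowed, for any $\gamma>0$, every countable collection admits density above $1/2$ at every $\eps>0$. When privacy protects the presence of one example, we find the optimum exactly: it is an explicit function of $\eps$ that runs from $1/2$ to $1-1/e$.
\end{abstract}

\tableofcontents

\section{Introduction}

A generative model learns from text written by other people, and we ask several things of it at once. Its outputs should be correct and new. They should range over the whole language. They should also reveal little about any one training example. This paper studies whether these demands can be met together.

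We work in the model of Kleinberg and Mullainathan \cite{KM24}. An adversary picks a language $K$ from a known countable collection and reveals its strings one at a time. After each string the algorithm outputs one of its own, and from some point on its outputs must be unseen members of $K$. Kleinberg and Mullainathan proved that this is possible for every countable collection.

Such an algorithm may still confine itself to a tiny part of $K$. Kleinberg and Wei \cite{KW25} therefore introduced \emph{lower density}, the limit inferior of the fraction of the first $n$ strings of $K$ that the algorithm outputs before the adversary does. They obtained density $1/8$, and later the optimal deterministic value $1/2$ \cite{KW26a}. Cai, Li, Shen, Wang, and Zhang \cite{CLS26} gave a much simpler proof with their \emph{patient-scope algorithm}. By running the Ranking algorithm \cite{KVV90} inside finite blocks, they also showed that the optimal randomized value against an oblivious adversary is $1-1/e$. Density has further been studied under contamination \cite{MVYZ25}, deadlines \cite{GMDT26}, bounded memory \cite{KMSV26}, bounded hallucination rates \cite{PWZ26}, and local coverage requirements \cite{KW26b}.

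A separate line of work concerns privacy. Mehrotra, Velegkas, Yu, and Zhou \cite{MVYZ26} proved that, for every $\eps>0$, every countable collection can be generated in the limit while the whole output sequence remains $\eps$-differentially private. Private generation has also been studied from random samples \cite{LHJG26}, and in the uniform setting under approximate privacy \cite{WY26}. The algorithm of \cite{MVYZ26} avoids seen strings by sampling from a very long prefix of a subset of $K$, so its outputs are sparse by design. To our knowledge, neither a density guarantee nor a density barrier was known for private generation. This leaves the following question.

\begin{quote}
How large a lower density can a differentially private algorithm guarantee?
\end{quote}

\subsection{Our Results}

We call an output a \emph{hallucination} if it lies outside $K$, and a \emph{copy} if the adversary has already announced it. Generation in the limit allows finitely many of each. Throughout, the \emph{optimal} density is the supremum of the values that can be guaranteed for every countable collection. Table~\ref{tab:results} summarizes our bounds.

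\begin{table}[t]
\centering
\caption{Lower density of private algorithms. The lower bounds hold up to an arbitrarily small additive constant, and $\gamma>0$ is arbitrary.}
\label{tab:results}
\smallskip
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Privacy} & \textbf{Requirement} & \textbf{Lower Bound} & \textbf{Upper Bound}\\
\hline
$(\eps,\delta)$ & generation in the limit & $1-e^{-\delta}$ (Thm.~\ref{thm:apx-lower}) & $1-e^{-\delta}$ (Thm.~\ref{thm:apx-upper})\\
\hline
$\eps$ & $o(t)$ copies & $0$ & $0$ (Thm.~\ref{thm:apx-upper})\\
\hline
$\eps$ & $o(\log t)$ hallucinations & $0$ & $0$ (Thm.~\ref{thm:log})\\
\hline
$\eps$, under removal & $O(\log^{1+\gamma}t)$ hallucinations & $\rho(\eps)$ (Thm.~\ref{thm:pure-lower}) & $\rho(\eps)$ (Thm.~\ref{thm:pure-upper})\\
\hline
$\eps$ & $O(\log^{1+\gamma}t)$ hallucinations & $\rho(\eps/2)$ (Thm.~\ref{thm:pure-lower}) & $\rho(\eps)$ (Thm.~\ref{thm:pure-upper})\\
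\hline
\end{tabular}
\end{table}

\paragraph{The optimal density is $1-e^{-\delta}$ (Section~\ref{sec:approx}).}
Every countable collection admits a $(0,\delta)$-private algorithm that generates in the limit with lower density arbitrarily close to $1-e^{-\delta}$. No $(\eps,\delta)$-private algorithm does better, for any finite $\eps$, even when $K=\Z^+$ is known. At $\delta=1$ privacy is vacuous, and the formula gives the constant $1-1/e$ of \cite{CLS26}. At $\delta=0$ it shows that the sparsity in \cite{MVYZ26} cannot be avoided.

\paragraph{Breadth under pure privacy (Section~\ref{sec:pure}).}
Since $\delta$ is meant to be small, we next ask what a purely private algorithm must give up in order to be broad. Its guaranteed density is zero if it is limited to $o(t)$ copies in $t$ steps, and also if it is limited to $o(\log t)$ hallucinations. We show that these two obstacles are essentially the only ones. Define
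\begin{equation}\label{eq:rho}
\rho(\eps)=1-\sum_{k\ge0}\frac{(-1)^k a_k}{(k+2)!},
\qquad\text{where}\qquad
a_k=(1-e^{-\eps})^k\prod_{l=1}^{k}\left(1-\frac1{(1+e^{\eps})^{l}}\right).
\end{equation}
Suppose that copies are allowed, although they earn no density, and that about $\log^{1+\gamma}t$ hallucinations are allowed. Then the optimal density is exactly $\rho(\eps)$ for algorithms that are $\eps$-private with respect to the \emph{removal} of one example. The function $\rho$ is continuous and exceeds $1/2$ for every $\eps>0$. It equals $1/2+\eps/12+O(\eps^2)$ near zero, is about $0.567$ at $\eps=1$, and tends to $1-1/e$ as $\eps\to\infty$.

For privacy with respect to the \emph{replacement} of one example, which is our default notion, we obtain the bounds $\rho(\eps/2)$ and $\rho(\eps)$. They meet as $\eps\to0$ and as $\eps\to\infty$. We do not determine the exact value in between.

\subsection{Technical Overview}

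\paragraph{Patience without looking at the data.}
Our algorithms rest on two ideas of Cai et al.\ \cite{CLS26}. First, the number of languages under consideration, called the scope, should grow only after enough strings have accumulated to pay for the resulting losses. Second, this patience lets a strategy for one known finite block be lifted to a countable collection. Their scope and blocks respond to individual inputs, which a private algorithm cannot afford. We apply the same waiting rule along the order of the strings instead of along time. The result is a family of blocks that is fixed before any input is read (Section~\ref{sec:partition}). Each algorithm then needs a private rule for playing inside a block, and a private schedule for choosing the block.

\paragraph{Two private versions of Ranking.}
An algorithm that avoids copies can output a string only if that string is absent from the data, and so it discloses the absence. Such a disclosure may have probability at most $\delta$. This suggests running Ranking only on the strings whose random rank is below $\delta$, and the competitive ratio of this truncated rule is $1-e^{-\delta}$.

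Under pure privacy, an announced string cannot be deleted from the ranking. We instead redraw its rank from a distribution that favors the back of the queue as strongly as privacy permits. A single potential function, which solves an integral equation for this distribution, proves both the guarantee and its optimality.

\paragraph{Comparison with earlier work.}
Apart from \cite{CLS26}, the closest constructions are the following. The memoryless generator of Kleinberg, Mehrotra, Saberi, and Velegkas \cite{KMSV26} also lets the scope depend on the current string alone, and Kleinberg and Wei \cite{KW26b} pair strings within the layers of a chain of languages. From \cite{MVYZ26} we take the sampling of fresh strings from a long prefix, and private selection at sparse times. The analysis of truncated Ranking adapts the primal--dual proof of Devanur, Jain, and Kleinberg \cite{DJK13}. Obtaining $(0,\delta)$-privacy by subsampling is folklore. Our second schedule cuts the stream into segments in the manner of Dwork, Naor, Reingold, and Rothblum \cite{DNRR15}. The logarithmic barrier combines a packing argument, as in \cite{DNPR10}, with a two-language obstruction similar to the one used for contamination in \cite{MVYZ25}. That rare hallucinations can restore breadth was observed, in a setting with deadlines, by Ganju, McVoy, Dughmi, and Teng \cite{GMDT26}.

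\section{Preliminaries and Notation}

\paragraph{Notation.}
Strings are positive integers, and a language is an infinite set of strings. We write $[n]=\{1,\dots,n\}$, and $K[n]$ for the set of the $n$ smallest strings of $K$. A Laplace variable $\nu\sim\Lap(b)$ satisfies $\Pr[|\nu|>a]=e^{-a/b}$.

\paragraph{Language generation in the limit.}
A collection $\mathcal L=\{L_1,L_2,\dots\}$ is known to the algorithm. Languages may be listed more than once, so finite collections are included. The adversary fixes in advance a language $K=L_{i^\star}$ and an \emph{enumeration} $x_1,x_2,\dots$ that, as in \cite{CLS26}, lists each string of $K$ exactly once. In step $t$ the adversary announces $x_t$, and the algorithm then outputs a string $y_t$ that depends on $x_1,\dots,x_t$ and on its own randomness. There is no restriction on computation.

\begin{definition}[Validity]
The output $y_t$ is a \emph{hallucination} if $y_t\notin K$, and a \emph{copy} if $y_t\in\{x_1,\dots,x_t\}$. An algorithm \emph{generates in the limit} if, on every enumeration of every $K\in\mathcal L$, it almost surely makes only finitely many hallucinations and copies.
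\end{definition}

Our algorithms also never repeat their own outputs. The upper bounds do not assume this.

\begin{definition}[Lower Density]
Let $D=\{y_t: y_t\notin\{x_1,\dots,x_t\}\}$. The \emph{lower density} of an algorithm on an enumeration of $K$ is
\[
\liminf_{n\to\infty}\frac{\E\,|D\cap K[n]|}{n}.
\]
The algorithm \emph{achieves lower density $c$} if this is at least $c$ on every enumeration of every $K\in\mathcal L$.
\end{definition}

\paragraph{Privacy.}
Like \cite{MVYZ26}, we use differential privacy \cite{DMNS06} under continual release \cite{DNPR10,CSS11}.

\begin{definition}[Privacy]
An algorithm is \emph{$(\eps,\delta)$-private} if, for every $T$, all repetition-free sequences $x,x'$ of length $T$ that differ in one position, and every set $S$,
\begin{equation}\label{eq:dp}
\Pr\nolimits_{x}[(y_1,\dots,y_T)\in S]\le e^{\eps}\Pr\nolimits_{x'}[(y_1,\dots,y_T)\in S]+\delta .
\end{equation}
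It is \emph{$\eps$-private} if this holds with $\delta=0$. It is \emph{$\eps$-private under removal} if it also accepts sequences containing any number of blanks $\bot$, and \eqref{eq:dp} holds with $\delta=0$ whenever one of $x,x'$ is obtained from the other by turning one string into a blank.
\end{definition}

For an $\eps$-private algorithm, $k$ successive replacements change any probability by a factor of at most $e^{k\eps}$. Similarly, an algorithm that is $\eps$-private under removal is $2\eps$-private.

\subsection{Background for Auxiliary Tools}

\begin{theorem}[Threshold Test {\cite[Theorem~3.23]{DR14}}]\label{thm:svt}
Given numbers $c_1,\dots,c_T$ and a threshold $h$, draw independent variables $\nu_0\sim\Lap(2/\eta)$ and $\nu_1,\dots,\nu_T\sim\Lap(4/\eta)$. Report the first $t$ with $c_t+\nu_t\ge h+\nu_0$, or report that there is none. Changing each $c_t$ by at most $1$ changes the probability of each report by a factor of at most $e^{\eta}$.
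\end{theorem}

\begin{theorem}[Exponential Mechanism \cite{MT07}]\label{thm:exp}
Choose one of finitely many options $A$ with probability proportional to $\exp(\eta\,c(A)/2)$. Changing each score $c(A)$ by at most $1$ changes the probability of each option by a factor of at most $e^\eta$.
\end{theorem}

\begin{theorem}[\cite{DKW56}]\label{thm:dkw}
The empirical distribution function $F$ of $n$ independent uniform points of $[0,1]$ satisfies $\E\sup_w|F(w)-w|=O(n^{-1/2})$.
\end{theorem}

\paragraph{A hard enumeration.}
Two of our upper bounds use rapidly growing phases, as does the upper bound in \cite{CLS26}. Let $n_0=0$, and let $n_j=j!$ for $j\ge1$. \emph{Phase $j$} consists of steps $n_{j-1}+1,\dots,n_j$. In the \emph{shuffled enumeration} of $\Z^+$, the adversary announces the strings $n_{j-1}+1,\dots,n_j$ during phase $j$, in an independent uniformly random order. Let $G_j$ be the number of these strings that the algorithm outputs during phase $j$ before they are announced.

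\begin{lemma}\label{lem:shuffle}
If $\E G_j\le(c+o(1))\,n_j$ on the shuffled enumeration, then the algorithm has lower density at most $c$ on some fixed enumeration of $\Z^+$.
\end{lemma}

\begin{proof}
Before phase $j$, only $n_{j-1}$ strings are announced and at most $n_{j-1}$ are output. Hence $|D\cap[n_j]|\le G_j+2n_{j-1}=G_j+o(n_j)$. Writing $x$ for the enumeration, Fatou's lemma gives
\[
\E_x\left[\liminf_{j\to\infty}\frac{\E\bigl[|D\cap[n_j]|\bigm| x\bigr]}{n_j}\right]\le c .
\]
So the limit inferior is at most $c$ for some $x$.
\end{proof}

\section{The Patient Partition}\label{sec:partition}

\subsection{Recap of the Patient-Scope Algorithm}

The algorithm of \cite{CLS26} considers only the languages $L_1,\dots,L_s$ in its scope, and generates from one of them, its focus. If the focus has changed $\tau$ times, the algorithm waits for about $2^\tau$ steps before it enlarges the scope. When an input refutes the focus, it retreats. Each refutation is charged to the strings collected during an earlier wait, so refutations cost only $O(\log n)$ of the first $n$ strings. In the randomized version, the algorithm reserves blocks of unannounced strings from the focus and runs Ranking in each of them.

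Neither step is private. One input can refute the focus, and the contents of a block show which strings have been announced.

\subsection{Our Construction}

We assign a scope to each string in advance. An \emph{$s$-type} is an equivalence class of strings, where two strings are equivalent if they belong to the same languages among $L_1,\dots,L_s$. There are at most $2^s$ such types, and the only $0$-type is $\Z^+$. Let $b_s=2^{2^s}$.

\begin{algobox}{The patient partition}
\begin{itemize}
\item Choose integers $0=N_0<N_1<N_2<\cdots$ such that, for every $s\ge1$, all finite $s$-types are contained in $[N_s]$, and
\begin{equation}\label{eq:patience}
|L_i\cap[N_s]|\ge4^s\,b_s\qquad\text{for all } i\le s.
\end{equation}
\item A string $x$ has \emph{scope} $s$ if $N_s<x\le N_{s+1}$. In that case, let $A(x)$ be the $s$-type containing $x$.
\item For every $s$ and every $s$-type, list the strings of that type that have scope $s$ in increasing order. Cut consecutive \emph{blocks} from the front of the list: $2^s$ blocks of size $b_s$, then $2^s$ blocks of size $2b_s$, then $2^s$ blocks of size $4b_s$, and so on. Stop when the next block does not fit. The remaining strings belong to no block.
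\end{itemize}
\end{algobox}

Condition \eqref{eq:patience} is the waiting rule. It can be met because every language is infinite.

\begin{lemma}\label{lem:blocks}
Each set $A(x)$ is infinite and contains the block of $x$, if $x$ has one. If $x\in K$ and $x>N_{i^\star}$, then $A(x)\subseteq K$. Every block has size $2^j$ for some $j\ge1$, and at most $2j^2$ blocks have size $2^j$.
\end{lemma}

\begin{proof}
A string of scope $s$ lies outside all finite $s$-types, and its block is cut from its type. If $x>N_{i^\star}$, then $x$ has scope at least $i^\star$, so all strings of $A(x)$ agree with $x$ on membership in $K$. Blocks of size $2^j$ occur only at scopes $s$ with $2^s\le j$. Each such scope has at most $4^s$ of them, and these numbers sum to at most $2j^2$.
\end{proof}

\begin{lemma}[Charging Lemma]\label{lem:charging}
For every $K\in\mathcal L$, the blocks contained in $K[n]$ cover $n-o(n)$ strings.
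\end{lemma}

\begin{proof}
Let $s$ be the scope of the largest string of $K[n]$. Then $s\to\infty$ with $n$, so assume $s\ge i^\star$. Let $\ell_r$ be the number of strings of $K[n]$ with scope $r$.

For $i^\star\le r\le s$, these strings fall into $r$-types contained in $K$. Within each type, they form an initial segment of the list from which the blocks were cut. Consider a segment of length $\ell$. Its uncovered part is shorter than the first scheduled block that does not fit inside it. That block either has size $b_r$, or follows $2^r$ blocks of half its size that lie in the segment. Its size is therefore at most $b_r+2^{1-r}\ell$. Summing over types and scopes, the number of uncovered strings is at most
\[
N_{i^\star}+\sum_{r\le s}2^r b_r+\sum_{r\le s}2^{1-r}\ell_r .
\]
We charge the first sum to the strings collected while waiting. By \eqref{eq:patience}, $n\ge4^sb_s$, so this sum is at most $2^{s+1}b_s\le2^{1-s}n$. The second sum is at most $2N_{r_0}+2^{1-r_0}n$ for every fixed $r_0$. Both sums are thus $o(n)$.
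\end{proof}

\begin{lemma}[Lifting Lemma]\label{lem:lift}
Fix an enumeration of $K$. If the blocks $B\subseteq K$ satisfy $\E|D\cap B|\ge(c-o(1))|B|$ as $|B|\to\infty$, then the lower density is at least $c$.
\end{lemma}

\begin{proof}
Fix $0\le c'<c$. By Lemma~\ref{lem:blocks}, all but finitely many blocks $B\subseteq K$ satisfy $\E|D\cap B|\ge c'|B|$. Summing over those contained in $K[n]$ and applying Lemma~\ref{lem:charging} gives $\E|D\cap K[n]|\ge c'n-o(n)$.
\end{proof}

In each step, our algorithms first read the input and then \emph{serve} at most one block, which may \emph{propose} one of its strings. The proposal is output unless it has been output before. Thus a string that is proposed before it is announced always belongs to $D$. We measure the quality of a schedule as follows.

\begin{definition}[Lag]
Let the strings of a block $B\subseteq K$ be announced in the order $u_1,\dots,u_m$. The \emph{lag} of $B$ is the least integer $\Delta\ge0$ such that, for every $i\in[m]$, the block is served at least $i-\Delta$ times before $u_i$ is announced.
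\end{definition}

\section{Generation in the Limit under Approximate Privacy}\label{sec:approx}

In this section we keep the full requirement of generation in the limit, and prove that the optimal density is $1-e^{-\delta}$.

\begin{theorem}[Approximate Privacy (Lower Bound)]\label{thm:apx-lower}
Let $\delta\in(0,1]$ and $\gamma>0$. Every countable collection admits a $(0,\delta)$-private algorithm that generates in the limit and achieves lower density $1-e^{-\delta}-\gamma$.
\end{theorem}

\begin{theorem}[Approximate Privacy (Upper Bound)]\label{thm:apx-upper}
Let $\eps\ge0$ and $\delta\in[0,1]$. Suppose that, on every enumeration of $\Z^+$, an $(\eps,\delta)$-private algorithm almost surely makes $o(t)$ copies in its first $t$ steps. Then its lower density on some enumeration of $\Z^+$ is at most $1-e^{-\delta}$.
\end{theorem}

\subsection{Warm-Up}

We begin with one block $B$ of size $m$, whose service times are fixed. Let $\theta\in(0,1)$.

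\emph{Truncated Ranking} places the strings of $B$ in a queue, in uniformly random order. A service removes strings from the front of the queue one at a time. A removed string that has been announced is discarded. For any other removed string, we flip a coin that shows heads with probability $\theta$. On tails the string is discarded. On heads it is proposed, and the service ends. If the queue runs out, there is no proposal.

\begin{lemma}\label{lem:truncated}
If $B$ has lag $\Delta$, then truncated Ranking makes at least $(1-e^{-\theta})(m-\Delta)$ proposals in expectation.
\end{lemma}

\begin{proof}
Give each string $u$ an independent uniform rank $z_u\in[0,1]$. Define the \emph{pool} to be the set of unannounced, unproposed strings of rank at most $\theta$. We may equivalently let each service propose the string of least rank in the pool: the event $z_u\le\theta$ plays the role of heads, and the ranks put the strings with heads in uniformly random order.

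When a service proposes $u$, credit $e^{z_u-\theta}$ to $u$ and $1-e^{z_u-\theta}$ to the service. All credits are nonnegative, and their total is the number of proposals.

Fix a string $u$, a service $\sigma$ that takes place before $u$ is announced, and the ranks of all other strings. Run the rule with $u$ deleted. Let $z^\star$ be the rank proposed by $\sigma$ in this run, with $z^\star=\theta$ if there is no proposal. We make two observations about the run that includes $u$.
\begin{itemize}
\item Its pool always contains the pool of the other run. Announcements clearly preserve this containment. So do services, because the least element of the larger pool is either absent from the smaller pool or is its least element too. Hence $\sigma$ receives credit at least $1-e^{z^\star-\theta}$.
\item If $z_u<z^\star$, then $u$ is proposed. Indeed, if $u$ is not proposed before $\sigma$, then the two runs have made the same proposals so far, and $u$ has the least rank in the pool at $\sigma$.
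\end{itemize}
The expected total credit of $u$ and $\sigma$ is therefore at least
\[
\int_0^{z^\star}e^{z-\theta}\,dz+1-e^{z^\star-\theta}=1-e^{-\theta}.
\]
Apply this to the disjoint pairs formed by $u_i$ and the $(i-\Delta)$-th service, for $\Delta<i\le m$.
\end{proof}

\subsection{The Sampled Patient Algorithm}

To learn where the adversary is working, the algorithm looks at one random input out of every $M$.

\begin{algobox}{The sampled patient algorithm}
\begin{itemize}
\item Fix an integer $M>1/\delta$, and set $\theta=\delta-1/M$. Run an independent instance of truncated Ranking in every block of the patient partition.
\item Group the steps into \emph{rounds} of length $M$. In each round, choose one step independently and uniformly at random. Its input is the \emph{sample} of the round.
\item In the first round, output $1,\dots,M$. In each later step $t$, let $v$ be the sample of the previous round, and do the following.
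\begin{itemize}
\item If $v$ belongs to a block, serve that block.
\item If this yields a proposal that has not been output before, output it.
\item Otherwise output a \emph{filler}, chosen uniformly from the $t^3$ smallest strings of $A(v)$ that have not been output before.
\end{itemize}
\end{itemize}
\end{algobox}

\begin{lemma}[Validity]\label{lem:apx-valid}
The sampled patient algorithm generates in the limit.
\end{lemma}

\begin{proof}
The samples are distinct strings of $K$, so all but finitely many of them exceed $N_{i^\star}$. In the round after such a sample $v$, every output lies in $A(v)\subseteq K$, by Lemma~\ref{lem:blocks}. A proposal is never a copy. The filler in step $t$ is a copy with probability at most $t/t^3$. By the Borel--Cantelli lemma, there are almost surely finitely many copies.
\end{proof}

A replacement affects two strings, but the next proof pays for only one coin.

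\begin{lemma}[Privacy]\label{lem:apx-private}
The sampled patient algorithm is $(0,\delta)$-private.
\end{lemma}

\begin{proof}
Let $x$ and $x'$ differ only in step $t$, with $x_t=a$ and $x'_t=b$. We couple the two runs. They use the same initial queues, the same sampled steps, and the same random indices for fillers. Give each string two independent coins: an \emph{early} coin for use if it leaves its queue before step $t$, and a \emph{late} coin for use otherwise. A string leaves its queue at most once, so this does not change the distribution of either run.

The run on $x$ never uses the late coin of $a$, and the run on $x'$ never uses the late coin of $b$. We may therefore let the runs share all coins, and also let the late coins of $a$ and $b$ be one and the same coin.

With probability at least $1-\theta-1/M=1-\delta$, this coin shows tails and step $t$ is not sampled. In that case the runs have the same samples, and they agree before step $t$. From step $t$ on, both runs discard $a$ and $b$ if they reach them. Every other string has the same coins and the same announcement time in both runs. By induction on the steps, the outputs coincide.
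\end{proof}

\begin{lemma}\label{lem:apx-lag}
A block $B\subseteq K$ of size $m$ has expected lag at most $2M+2\sqrt{Mm}$.
\end{lemma}

\begin{proof}
Let $c_r$ be the number of strings of $B$ announced in round $r$. Let $X_r=M$ if the sample of round $r$ lies in $B$, and $X_r=0$ otherwise. Then $B$ is served $X_r$ times in round $r+1$. The variables $X_r$ are independent, with mean $c_r$ and variance at most $Mc_r$.

If $u_i$ is announced in round $r$, then $i\le2M+\sum_{p\le r-2}c_p$, and at least $\sum_{p\le r-2}X_p$ services have already taken place. Hence
\[
\Delta\le2M+\max_r\Bigl|\sum_{p\le r}(X_p-c_p)\Bigr|.
\]
By Doob's $L^2$ maximal inequality, the maximum has expectation at most $2\sqrt{Mm}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx-lower}]
Lemmas~\ref{lem:apx-valid} and~\ref{lem:apx-private} give validity and privacy. The samples determine the service times, and they are independent of the queues and coins. Conditioning on them and applying Lemmas~\ref{lem:truncated} and~\ref{lem:apx-lag}, we find that each block $B\subseteq K$ of size $m$ satisfies
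\[
\E|D\cap B|\ge(1-e^{-\theta})\bigl(m-2M-2\sqrt{Mm}\bigr).
\]
By Lemma~\ref{lem:lift}, the lower density is at least $1-e^{-\theta}\ge1-e^{-\delta}-1/M$. It remains to take $M\ge1/\gamma$.
\end{proof}

\subsection{Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:apx-upper}]
Consider phase $j$ of the shuffled enumeration, and let $m=n_j-n_{j-1}$. Renumber its inputs as $x_1,\dots,x_m$ and its outputs as $y_1,\dots,y_m$. All asymptotics are as $j\to\infty$. Given the history through step $r$ of the phase, each later input of the phase is uniform over the $m-r$ remaining strings. Consequently,
\begin{equation}\label{eq:exchange}
\Pr[x_s\in\{y_1,\dots,y_{s-1}\}]=\Pr[x_m\in\{y_1,\dots,y_{s-1}\}]\le\sum_{r<s}\frac1{m-r}\le-\ln\Bigl(1-\frac sm\Bigr).
\end{equation}

We first show that an early input is unlikely to be output later. Let $C$ be the number of copies made in the phase. By assumption, $C/m\to0$ almost surely, so $\E C=o(m)$ by bounded convergence. Choose a positive integer $k=o(m)$ with $\E C=o(k)$. Since
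\[
\sum_{t\le k}\Pr[x_t\in\{y_t,\dots,y_{m-1}\}]\le\E C,
\]
some $t\le k$ satisfies $\Pr[x_t\in\{y_t,\dots,y_{m-1}\}]=o(1)$.

Privacy transfers this bound to the last input. Swapping $x_t$ and $x_m$ preserves the distribution of the enumeration. If we stop just before the last step of the phase, the swap changes only one position. Apply \eqref{eq:dp} to each enumeration and its swapped version, and take the average. This gives
\[
\Pr[x_m\in\{y_t,\dots,y_{m-1}\}]\le e^{\eps}\Pr[x_t\in\{y_t,\dots,y_{m-1}\}]+\delta=\delta+o(1).
\]
By \eqref{eq:exchange} and $t=o(m)$, the probability that $x_m\in\{y_1,\dots,y_{t-1}\}$ is $o(1)$. So the probability in \eqref{eq:exchange} is also at most $\delta+o(1)$, uniformly in $s$. Summing over $s$, we obtain
\[
\frac{\E G_j}{m}\le\int_0^1\min\{\delta,-\ln(1-v)\}\,dv+o(1)=\int_0^\delta e^{-w}\,dw+o(1)=1-e^{-\delta}+o(1).
\]
Lemma~\ref{lem:shuffle} completes the proof.
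\end{proof}

\section{Breadth under Pure Privacy}\label{sec:pure}

By Theorem~\ref{thm:apx-upper}, a purely private algorithm must be allowed to make copies if it is to have positive density. From now on we allow them. Recall that $D$ contains only strings that are output before they are announced, and that $\rho$ is defined in \eqref{eq:rho}.

\begin{theorem}[Pure Privacy (Lower Bound)]\label{thm:pure-lower}
Let $\eps,\gamma>0$. Every countable collection admits an algorithm with the following properties.
\begin{enumerate}
\item It is $\eps$-private under removal, and hence $2\eps$-private.
\item It achieves lower density $\rho(\eps)-\gamma$.
\item On every enumeration there is a random variable $Y$ with finite mean such that, for all $t$, the first $t$ outputs include at most $(\ln t)^{1+\gamma}+Y$ hallucinations.
\end{enumerate}
\end{theorem}

The density cannot be improved, however many hallucinations are allowed.

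\begin{theorem}[Pure Privacy (Upper Bound)]\label{thm:pure-upper}
Every algorithm that is $\eps$-private, or $\eps$-private under removal, has lower density at most $\rho(\eps)$ on some enumeration of $\Z^+$.
\end{theorem}

The number of hallucinations is optimal up to the exponent $\gamma$.

\begin{theorem}[Hallucinations Are Necessary]\label{thm:log}
Let $\mathcal L$ consist of $\Z^+$ and the set of perfect squares. Suppose that, on the increasing enumeration of the squares, an $\eps$-private algorithm almost surely makes $o(\log t)$ hallucinations in its first $t$ steps. Then its lower density on some enumeration of $\Z^+$ is zero.
\end{theorem}

\subsection{Warm-Up}

Again we begin with one block $B$ of size $m$ and fixed service times. Let $q=1/(1+e^\eps)$. For $w\in[0,1]$, define a function on $[0,1]$ by
\[
g_w(z)=\begin{cases}
1&\text{if } z\le w,\\
e^{-\eps}&\text{if } w<z\le1-q(1-w),\\
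e^{\eps}&\text{if } z>1-q(1-w).
\end{cases}
\]
Since $(1-q)e^{-\eps}+qe^\eps=1$, this is a probability density.

\emph{Ranking with redraws} gives each string of $B$ an independent uniform initial rank in $[0,1]$. A service proposes the unproposed string of least current rank, if there is one, whether or not that string has been announced. The \emph{pointer} is the rank of the latest proposal, and is initially $0$. When the adversary announces an unproposed string while the pointer is $w$, the rank of that string is redrawn from the density $g_w/(1-w)$ on $(w,1]$. Ties have probability zero, and we ignore them. At all times, the proposed strings are exactly those whose rank is at most the pointer.

\begin{lemma}\label{lem:redraw-private}
For fixed service times, the sequence of proposals is $\eps$-private under removal.
\end{lemma}

\begin{proof}
Fix a finite horizon. We prove the claim for the list $(v_1,z_1),\dots,(v_k,z_k)$ of proposals together with their ranks. Its length $k$ is determined by the service times, and we may assume $k\ge1$. A candidate list with $z_1<\dots<z_k$ determines the pointer at all times. The run produces this list exactly when each string $u$ meets a condition on its own draws.
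\begin{itemize}
\item Suppose that, according to the list, $u$ is never announced while unproposed. Then its initial rank must equal $z_l$ if $u=v_l$, and must exceed $z_k$ if $u$ is not in the list. Put $f_u\equiv1$.
\item Suppose that $u$ is announced while unproposed, at pointer $w$. Then its initial rank must exceed $w$, which has probability $1-w$. Its redrawn rank, which has density $g_w/(1-w)$, must equal $z_l$ if $u=v_l$, and must exceed $z_k$ if $u$ is not in the list. Put $f_u=g_w$.
\end{itemize}
The probability density of the list is therefore
\[
\prod_{l\le k}f_{v_l}(z_l)\ \prod_{u\in B\setminus\{v_1,\dots,v_k\}}\int_{z_k}^1f_u(z)\,dz .
\]
Turning the announcement of $u$ into a blank replaces $f_u$ by $1$ and leaves all other factors unchanged. The lemma follows from $e^{-\eps}\le f_u\le e^\eps$.
\end{proof}

Both bounds on the density use the potential function
\[
V(w)=1-\sum_{k\ge0}\frac{(-1)^ka_k}{(k+1)!}\,(1-w)^{k+1}.
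\]
Note that $\int_0^1V=\rho(\eps)$. We abbreviate this number to $\rho$.

\begin{lemma}\label{lem:potential}
On $[0,1]$, the function $V$ is nondecreasing and $1$-Lipschitz, and $w\le V(w)\le1$. If $f$ is a probability density on $[0,1]$ with $f=1$ on $[0,w]$ and $e^{-\eps}\le f\le e^\eps$, then
\[
\int_0^1fV\le\int_0^1g_wV=\rho+V(w)-w .
\]
\end{lemma}

\begin{proof}
The series $V'(w)=\sum_k(-1)^ka_k(1-w)^k/k!$ alternates, starts with $1$, and has terms of nonincreasing size. Hence $0\le V'\le1$. Together with $V(1)=1$, this gives the first sentence.

Let $z_0=1-q(1-w)$. The product $(g_w-f)(V-V(z_0))$ is pointwise nonnegative. Integrating it gives the inequality, because $g_w-f$ has integral zero.

For the identity, use $e^\eps-e^{-\eps}=(1-e^{-\eps})/q$ to compute
\[
\int_0^1(g_w(z)-1)(1-z)^{k+1}\,dz=-(1-e^{-\eps})(1-q^{k+1})\,\frac{(1-w)^{k+2}}{k+2}.
\]
Since $a_{k+1}=(1-e^{-\eps})(1-q^{k+1})\,a_k$, termwise integration yields
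\[
\int_0^1(g_w-1)V=\sum_{k\ge0}\frac{(-1)^ka_{k+1}}{(k+2)!}\,(1-w)^{k+2}=V(w)-w.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:redraw-gain}
If $B$ has lag $\Delta$, then the expected number of strings proposed before they are announced is at least $\rho m-\Delta-O(\sqrt m)$.
\end{lemma}

\begin{proof}
Let $w_i$ be the pointer when $u_i$ is announced, and let $Z_i$ be the final rank of $u_i$. Let $I_i$ indicate that $u_i$ is proposed before it is announced. Equivalently, $I_i$ indicates that the initial rank of $u_i$ is at most $w_i$.

Redrawn ranks land above the pointer, so the $l$-th proposal has the $l$-th smallest final rank. Thus, for $i>\Delta$, the pointer $w_i$ is at least the $(i-\Delta)$-th smallest final rank. As $V$ is nondecreasing with values in $[0,1]$,
\begin{equation}\label{eq:sorted}
\sum_{i}V(w_i)\ge\sum_iV(Z_i)-\Delta .
\end{equation}

Let $\kappa(w)=(V(w)-w)/(1-w)$, which lies in $[0,1]$. Condition on the proposals made before $u_i$ is announced, and on their ranks. If $I_i=0$, then the initial rank of $u_i$ is uniform on $(w_i,1]$, by the description of the run in the proof of Lemma~\ref{lem:redraw-private}. By Lemma~\ref{lem:potential}, the redraw then raises the expected value of $V$ at this rank by $\kappa(w_i)$. At the initial rank, $V$ has unconditional mean $\rho$. Hence $\E V(Z_i)=\rho+\E[(1-I_i)\kappa(w_i)]$. Using $V(w)=w+(1-w)\kappa(w)$, we rearrange this as
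\begin{equation}\label{eq:identity}
\E I_i=\rho+\E\bigl[V(w_i)-V(Z_i)\bigr]+\E\bigl[(I_i-w_i)(1-\kappa(w_i))\bigr].
\end{equation}

The pointer $w_i$ is unchanged when the initial ranks of $u_i,\dots,u_m$ are permuted. In the last term of \eqref{eq:identity}, we may therefore replace $I_i$ by $F(w_i)$, where $F$ is the empirical distribution function of these $m-i+1$ initial ranks. By Theorem~\ref{thm:dkw}, that term is $O((m-i+1)^{-1/2})$ in absolute value. Now sum \eqref{eq:identity} over $i$ and apply \eqref{eq:sorted}.
\end{proof}

\subsection{The Monitored Patient Algorithm}

The schedule of Section~\ref{sec:approx} is not purely private, so we replace it with a noisy counter for each block. A counter stays accurate only for a limited time. The algorithm therefore also makes a very slow sweep through all blocks, which finishes each block before its counter becomes unreliable. This sweep causes all but finitely many of the hallucinations.

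Fix $0<\eta<\eps/2$. Order the blocks by size, breaking ties in a fixed way, and list their strings block by block as $v_1,v_2,\dots$. The \emph{sweep steps} are
\[
t_k=k^2+\bigl\lceil\exp\bigl(k^{1/(1+\gamma)}\bigr)\bigr\rceil,\qquad k\ge1 .
\]
At most $(\ln t)^{1+\gamma}$ of them occur by step $t$. Since $t_{k+p}-t_k\ge p^2$, any $\ell$ consecutive steps include at most $\sqrt\ell+1$ of them.

By Lemma~\ref{lem:blocks}, the blocks of size at most $m=2^j$ contain at most $4j^2m$ strings in total. For a block $B$ of size $m$, define
\[
T_B=t_{4j^2m},\qquad h_B=\left\lceil\frac m{j^3}\right\rceil,\qquad \alpha_B=\left\lceil\frac8\eta\ln(2m^2T_B)\right\rceil .
\]
The sweep passes all of $B$ by step $T_B$. Moreover, $\ln T_B=O((j^2m)^{1/(1+\gamma)})$, so $\alpha_B=o(h_B)$ as $m\to\infty$.

\begin{algobox}{The monitored patient algorithm}
Run an independent instance of Ranking with redraws, with parameter $\eps-2\eta$, in every block. The \emph{safe type} is initially $\Z^+$. In step $t$, read $x_t$, perform its redraw if one is due, and do the following.
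\begin{itemize}
\item \textbf{Monitor.} Every block $B$ with $t\le T_B$ advances its own threshold test (Theorem~\ref{thm:svt}) by one step. The threshold is $h_B+\alpha_B$. The tested count is the number of strings of $B$ announced since the test last fired, or since the start if it has not yet fired. After firing, the test restarts with fresh noise. Each of the first $\lfloor|B|/h_B\rfloor$ firings gives $B$ a batch of $h_B$ \emph{tickets}.
\item \textbf{Select.} If $t=2^k$ with $k\ge2$, let $s_k$ be the largest $s\le k/2$ with $N_s\le2^{k-2}$. Choose a new safe type among the infinite $s_k$-types by the exponential mechanism (Theorem~\ref{thm:exp}). The score of a type is the number of inputs from steps $2^{k-1}+1,\dots,2^k$ that it contains.
\item \textbf{Propose.} If $t=t_k$ for some $k$, propose $v_k$. Otherwise, the first block that holds a ticket, if there is one, spends a ticket and is served.
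\item \textbf{Output.} If there is a proposal that has not been output before, output it. Otherwise output a \emph{filler}, the smallest string of the safe type that has not been output before.
\end{itemize}
\end{algobox}

Call $B$ \emph{faulty} if one of the noise variables used by its tests exceeds $\alpha_B/2$ in absolute value. There are at most $2T_B$ such variables, so $B$ is faulty with probability at most $2T_Be^{-\eta\alpha_B/8}\le|B|^{-2}$. Let $X$ be the total size of the faulty blocks. By Lemma~\ref{lem:blocks},
\[
\E X\le\sum_{j\ge1}2j^2\,2^{-j}<\infty .
\]
No block receives more tickets than it has strings. If $B$ is not faulty, its test fires only at counts of at least $h_B$, and its count never exceeds $h_B+2\alpha_B$. In particular, such a block fires at most $|B|/h_B$ times, and every firing yields tickets.

\begin{lemma}[Validity]\label{lem:pure-valid}
The total number of hallucinations outside the sweep steps has finite mean.
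\end{lemma}

\begin{proof}
Faulty blocks are served at most $X$ times in total. Any other block that is served contains an announced string. By Lemma~\ref{lem:blocks}, it is contained in $K$ unless it lies in $[N_{i^\star}]$. So services cause at most $X+N_{i^\star}$ hallucinations.

It remains to consider fillers. For all large $k$ we have $s_k\ge i^\star$, and then every type with a positive score is contained in $K$. At most $N_{s_k}\le2^{k-2}$ of the $2^{k-1}$ scored inputs lie in finite types. Some infinite type therefore has score at least $2^{k/2-2}$. The probability of selecting a type with score zero is thus at most $2^{k/2}\exp(-\eta\,2^{k/2-3})$. The selection is used for $2^k$ steps, and the product of these two quantities is summable in $k$.
\end{proof}

\begin{lemma}[Privacy]\label{lem:pure-private}
The monitored patient algorithm is $\eps$-private under removal.
\end{lemma}

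\begin{proof}
Suppose $x_t$ is turned into a blank. Only the monitor of the block containing $x_t$ is affected. The probability of any given set of firing times for this monitor is a product, with one factor for each run of the test. The counts change only in the run that contains step $t$, and there by at most $1$. By Theorem~\ref{thm:svt}, the probability changes by a factor of at most $e^\eta$. Step $t$ affects at most one selection, which contributes another factor $e^\eta$ by Theorem~\ref{thm:exp}.

Now condition on all firing times and safe types. They determine the service times, and their randomness is independent of that used for the ranks. Only the proposals of the block containing $x_t$ are affected, which contributes a factor $e^{\eps-2\eta}$ by Lemma~\ref{lem:redraw-private}. The outputs are a function of the firing times, the safe types, and the proposals.
\end{proof}

For the analysis only, we replace all services of $B$ after step $T_B$ by $|B|$ \emph{virtual} services immediately after that step. Every string of $B$ has been output by then. So it remains true that a string proposed before its announcement belongs to $D$.

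\begin{lemma}\label{lem:pure-lag}
With virtual services, a block $B\subseteq K$ of size $m$ has expected lag $o(m)$.
\end{lemma}

\begin{proof}
Let $m=2^j$. We show that the lag is at most $X+o(m)$, where the second term is deterministic. If $B$ is faulty, the lag is at most $m\le X$. So assume that it is not. A string announced after step $T_B$ is preceded by $m$ virtual services. Consider a string $u_i$ announced in a step $t\le T_B$.

We first count the tickets that $B$ has received. If it has fired $f$ times before step $t$, then $i-1\le(f+1)(h_B+2\alpha_B)$ and $f\le m/h_B$. The number of tickets is therefore
\[
fh_B\ge i-1-h_B-2\alpha_B\left(\frac m{h_B}+1\right)=i-o(m).
\]

We next bound the number of unspent tickets at the end of step $t-1$. Let $\mathcal B$ consist of $B$ and all blocks that precede it. Let $t'\le t-1$ be the last step at whose end no block of $\mathcal B$ holds a ticket, allowing $t'=0$. Consider the $\ell=t-1-t'$ steps $t'+1,\dots,t-1$. A ticket of $\mathcal B$ is spent in each of them that is not a sweep step. So at least $\ell-\sqrt\ell-1$ tickets are spent. Since $\mathcal B$ receives at most $4j^2m$ tickets in the whole run, $\ell=O(j^2m)$.

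During these steps, the faulty blocks receive at most $X$ tickets. For any other $B'\in\mathcal B$, each firing after its first in this interval uses at least $h_{B'}$ new announcements from the interval. Hence $\mathcal B$ receives at most $X+\ell+\sum_{B'\in\mathcal B}h_{B'}$ tickets. The number left unspent is at most
\[
X+\sum_{p\le j}2p^2\left\lceil\frac{2^p}{p^3}\right\rceil+\sqrt\ell+1=X+O\!\left(\frac mj+j^3+j\sqrt m\right)=X+o(m).
\]
So $B$ is served at least $i-X-o(m)$ times before $u_i$ is announced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure-lower}]
Lemma~\ref{lem:pure-private} gives privacy. Lemma~\ref{lem:pure-valid} and the bound on the number of sweep steps give the bound on hallucinations. Condition on the service times, and apply Lemmas~\ref{lem:redraw-gain} and~\ref{lem:pure-lag}. Every block $B\subseteq K$ satisfies
\[
\E|D\cap B|\ge\bigl(\rho(\eps-2\eta)-o(1)\bigr)|B| .
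\]
By Lemma~\ref{lem:lift}, the lower density is at least $\rho(\eps-2\eta)$. Since $\rho$ is continuous, this is at least $\rho(\eps)-\gamma$ for small $\eta$.
\end{proof}

\begin{remark}
One may also want privacy on input sequences with repetitions. The proof of Lemma~\ref{lem:apx-private} covers them without change. The monitored algorithm can treat every occurrence of a string after the first as a blank. One replacement then amounts to at most four removals or insertions, so that algorithm is $4\eps$-private on arbitrary sequences.
\end{remark}

\subsection{Upper Bounds}

To prove Theorem~\ref{thm:pure-upper}, we read ranks and a pointer off the outputs of an arbitrary algorithm. The strings that the adversary announces last serve as the scale.

\begin{proof}[Proof of Theorem~\ref{thm:pure-upper}]
Consider a late phase $j$ of the shuffled enumeration, and fix the inputs of the earlier phases. Let $P$ be the set of $m$ strings announced in this phase, and renumber its steps as $1,\dots,m$. Put $k=\lceil\sqrt m\rceil$, $T=m-k$, and $U=\{x_{T+1},\dots,x_m\}$.

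Convert the outputs into an ordering $v_1,\dots,v_m$ of $P$. If $t\le T$ and $y_t\in P\setminus\{v_1,\dots,v_{t-1}\}$, let $v_t=y_t$. Otherwise let $v_t$ be the smallest string of $P$ not yet listed. The ordering is a function of $y_1,\dots,y_T$. For $t\le T$, its first $t$ entries are a function of $y_1,\dots,y_t$, and they include every string of $P$ among these outputs. For $u\in P$, define
\[
Z(u)=\frac{\text{number of strings of $U$ that precede $u$ in the ordering}}{k+1}.
\]

Fix $t\le T$. Condition on all of $x_1,\dots,x_T$ except $x_t$, and on $v_1,\dots,v_{t-1}$. This determines the set $U^+=U\cup\{x_t\}$. The input $x_t$ remains uniform over $U^+$, because earlier outputs depend only on earlier inputs and on the algorithm's randomness. Let
\[
w=\frac{|U^+\cap\{v_1,\dots,v_{t-1}\}|}{k+1}.
\]
Then $w$ is the conditional probability that $x_t\in\{v_1,\dots,v_{t-1}\}$, and $w\le Z(v_t)+1/(k+1)$.

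For $a\in U^+$, let $p(a)\in\{0,\dots,k\}$ be the number of strings of $U^+$ that precede $a$ in the ordering. Thus $Z(x_t)=p(x_t)/(k+1)$. Write $\Pr_a$ for the conditional distribution of the run with $x_t=a$. Then
\[
\Pr[p(x_t)=l]=\frac1{k+1}\sum_{a\in U^+}\Pr\nolimits_a[p(a)=l].
\]
For $l<(k+1)w$ the sum equals $1$, since the string in position $l$ is already determined. For other $l$, compare with a reference run in which $x_t$ is a blank. For privacy under replacement, use the string $n_j+1$ in place of the blank. The conditioning event on $v_1,\dots,v_{t-1}$ has the same probability in all these runs. So each term of the sum is within a factor $e^\eps$ of the conditional probability that $p(a)=l$ in the reference run. Those probabilities add up to $1$ over $a\in U^+$. The sum therefore lies in $[e^{-\eps},e^\eps]$.

Add to $Z(x_t)$ an independent uniform variable on $[0,1/(k+1)]$. We have shown that the result has a density to which Lemma~\ref{lem:potential} applies. Since $V$ is nondecreasing, the conditional mean of $V(Z(x_t))$ is at most $\rho+V(w)-w$. We rearrange, use the Lipschitz bound on $V$, and remove the conditioning. This gives
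\[
\Pr[x_t\in\{y_1,\dots,y_{t-1}\}]\le\E w\le\rho+\E V(Z(v_t))-\E V(Z(x_t))+\frac1{k+1}.
\]

Finally, since $0\le V\le1$, every realization satisfies
\[
\sum_{t\le T}V(Z(v_t))\le\sum_{u\in P}V(Z(u))\le\sum_{t\le T}V(Z(x_t))+k .
\]
Summing over $t\le T$, and adding $k$ for the strings of $U$, we get $\E G_j\le\rho m+2k+m/(k+1)=\rho m+O(\sqrt m)$. Lemma~\ref{lem:shuffle} completes the proof.
\end{proof}

For Theorem~\ref{thm:log}, the adversary hides a short burst of small strings inside an exponentially long run of squares.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $H(t)$ be the number of non-squares among the first $t$ outputs. Call an infinite sequence \emph{nearly square} if it arises from $1,4,9,\dots$ by finitely many replacements, each by a string that is not in the sequence at that moment. Finitely many replacements change probabilities by a bounded factor. So $H(t)/\log t\to0$ in probability on every nearly square sequence.

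\emph{Claim.} Let $x$ be nearly square, let $t_0\ge0$, and let $\beta>0$. For every large $n$, there are a nearly square sequence $x'$ and a time $t_1>t_0$ with three properties: $x'$ agrees with $x$ through step $t_0$, it announces all of $[n]$ by step $t_1$, and on it $\E|D\cap[n]|\le2\beta n$.

To prove the claim, let $W=\lceil e^{(\eps+1)n}\rceil$, and divide the first $nW$ steps into $W$ windows of length $n$. For large $n$, the first window contains the first $t_0$ steps, as well as every step in which $x$ announces a string of $[n]$. Since $\log(nW)=O(n)$, we have $\Pr_x[H(nW)>\beta n]=o(1)$.

For a window $I$, let $E_I$ be the event that $H$ first exceeds $\beta n$ during $I$. These events are disjoint. Some window $I$ other than the first therefore has $\Pr_x[E_I]\le1/(W-1)$. Form $x'$ by overwriting inputs of $I$ with the strings of $[n]$ that $x$ omits, and let $t_1$ be the last step of $I$. This takes at most $n$ replacements, so
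\[
\Pr\nolimits_{x'}[E_I]\le\frac{e^{\eps n}}{W-1}=o(1).
\]
The probability that $H$ exceeds $\beta n$ before $I$ is the same on $x'$ as on $x$. Hence $H(t_1)\le\beta n$ with probability $1-o(1)$ on $x'$. Every string of $D\cap[n]$ is output before step $t_1$, so $|D\cap[n]|\le\sqrt n+H(t_1)$. Since also $|D\cap[n]|\le n$, the claim follows.

Apply the claim repeatedly, with $\beta=1,1/2,1/3,\dots$ and increasing values of $n$. Each time, take $x$ and $t_0$ to be the previous $x'$ and $t_1$. The sequences converge to an enumeration of $\Z^+$. The bound obtained at each stage depends only on the first $t_1$ inputs, which never change again. So the lower density on this enumeration is zero.
\end{proof}

\begin{thebibliography}{GMDT26}

\bibitem[CLS+26]{CLS26} Z.~Cai, S.~Li, Y.~Shen, K.~Wang, and P.~Zhang. Dense language generation made simple: Deterministic, randomized, and multi-order algorithms. arXiv:2608.01320, 2026.

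\bibitem[CSS11]{CSS11} T.-H.~H. Chan, E.~Shi, and D.~Song. Private and continual release of statistics. \emph{ACM Transactions on Information and System Security}, 14(3), 2011.

\bibitem[DJK13]{DJK13} N.~R. Devanur, K.~Jain, and R.~D. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. In \emph{SODA}, 2013.

\bibitem[DKW56]{DKW56} A.~Dvoretzky, J.~Kiefer, and J.~Wolfowitz. Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator. \emph{Annals of Mathematical Statistics}, 27(3), 1956.

\bibitem[DMNS06]{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

\bibitem[DNPR10]{DNPR10} C.~Dwork, M.~Naor, T.~Pitassi, and G.~N. Rothblum. Differential privacy under continual observation. In \emph{STOC}, 2010.

\bibitem[DNRR15]{DNRR15} C.~Dwork, M.~Naor, O.~Reingold, and G.~N. Rothblum. Pure differential privacy for rectangle queries via private partitions. In \emph{ASIACRYPT}, 2015.

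\bibitem[DR14]{DR14} C.~Dwork and A.~Roth. The algorithmic foundations of differential privacy. \emph{Foundations and Trends in Theoretical Computer Science}, 9(3--4), 2014.

\bibitem[GMDT26]{GMDT26} A.~Ganju, T.~McVoy, S.~Dughmi, and S.-H. Teng. A theory of time-sensitive language generation: Sparse hallucination beats mode collapse. arXiv:2605.11302, 2026.

\bibitem[KM24]{KM24} J.~Kleinberg and S.~Mullainathan. Language generation in the limit. In \emph{NeurIPS}, 2024.

\bibitem[KMSV26]{KMSV26} J.~Kleinberg, A.~Mehrotra, A.~Saberi, and G.~Velegkas. On language generation in the limit with bounded memory. arXiv:2605.30324, 2026.

\bibitem[KVV90]{KVV90} R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem[KW25]{KW25} J.~Kleinberg and F.~Wei. Density measures for language generation. In \emph{FOCS}, 2025.

\bibitem[KW26a]{KW26a} J.~Kleinberg and F.~Wei. Language generation and identification from partial enumeration: Tight density bounds and topological characterizations. In \emph{STOC}, 2026.

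\bibitem[KW26b]{KW26b} J.~Kleinberg and F.~Wei. Characterizing local breadth in language generation. arXiv:2611.14887, 2026.

\bibitem[LHJG26]{LHJG26} X.~Li, A.~Han, J.~Jiang, and J.~Gao. On the price of privacy for language identification and generation. arXiv:2604.07238, 2026.

\bibitem[MT07]{MT07} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. In \emph{FOCS}, 2007.

\bibitem[MVYZ25]{MVYZ25} A.~Mehrotra, G.~Velegkas, X.~Yu, and F.~Zhou. Language generation with infinite contamination. arXiv:2511.07417, 2025.

\bibitem[MVYZ26]{MVYZ26} A.~Mehrotra, G.~Velegkas, X.~Yu, and F.~Zhou. Differentially private language generation and identification in the limit. arXiv:2604.08504, 2026.

\bibitem[PWZ26]{PWZ26} D.~Panigrahi, F.~Wei, and I.~Zhang. Hallucination rates in language generation. arXiv:2607.23361, 2026.

\bibitem[WY26]{WY26} D.~Wang and P.~Ye. Private uniform language generation. arXiv:2611.00797, 2026.

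\end{thebibliography}

\end{document}
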